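\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bd}{\mathbf d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{\bf Sharp persistence and extinction criteria for asymptotically degenerate parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cooperative parabolic systems with Dirichlet boundary conditions whose diffusion and advection tend to zero in some or all directions. Ye and Zhao recently gave a sufficient condition for convergence to the positive state of the limiting system, and another for extinction. Under their hypotheses, we find the necessary and sufficient condition on the decay rates for all such systems to converge, as well as the critical habitat width below which all of them die out. When the rescaled coefficients are asymptotically periodic, we construct a threshold function whose sign decides the outcome at each point of the habitat. At the critical strength of a homogeneous drift, the outcome depends on whether the habitat grows faster or slower than $t^{1/3}$. As an application, we classify a model on a stretching strip for all flow speeds and all power rates of growth.
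\end{abstract}

\section{Introduction}

If a population model on an indefinitely stretching habitat is rewritten on a fixed domain, then the diffusion and the drift in the stretched directions decay to zero. Such problems were studied in \cite{LZZ} for isotropic diffusion, in \cite{LYZ} for nonlocal dispersal, and in \cite{Z} for impulsive models. Ye and Zhao \cite{YZ} included advection, heterogeneity and anisotropy by considering the cooperative system
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\partial_tu_i+A_i^{(1)}(t)u_i+A_i^{(2)}(t)u_i=f_i(y,t,u)&&\text{in }\Omega\times(0,\infty),\\
&u_i=0&&\text{on }\partial\Omega\times(0,\infty),
\end{aligned}\right.
\end{equation}
for $1\le i\le m$, where $(x,y)\in\Omega=\Omega_1\times\Omega_2\subset\R^{n_1}\times\R^{n_2}$ and
\begin{equation}\label{bounds}
A_i^{(1)}=-\tr\big(a_i(x,y,t)\nabla_x^2\big)+b_i(x,y,t)\cdot\nabla_x,\quad
\lambda_0\alpha(t)I\le a_i\le\Lambda_0\alpha(t)I,\quad |b_i|\le\beta(t).
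\end{equation}
The rates $\alpha$ and $\beta$ tend to zero. The operators $A_i^{(2)}$ act on $y$, and $(A^{(2)},f)$ is asymptotic to an $\omega$-periodic pair $(\tilde A^{(2)},\tilde f)$. The limiting system is therefore
\begin{equation}\label{limit}
\partial_tw+\tilde A^{(2)}(t)w=\tilde f(y,t,w)\ \text{ in }\Omega_2,\qquad w=0\ \text{ on }\partial\Omega_2 .
\end{equation}
We allow $n_2=0$, which is the fully degenerate case.

Let $\lambda^*$ be the principal eigenvalue of \eqref{limit} linearized at zero. If $\lambda^*\ge0$, all solutions die out \cite{YZ}. We assume throughout that
\[
\mu:=-\lambda^*>0,
\]
so that \eqref{limit} has a positive periodic solution $w^*$. A \emph{solution} of \eqref{main} will mean a nontrivial one, with continuous initial data in the invariant box $\mathbb M$ of (H4) below. We say that $u$ \emph{invades} a set $G\subset\Omega_1$ if $u-w^*\to0$ as $t\to\infty$, uniformly on $F\times\overline\Omega_2$ for each compact $F\subset G$.

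By \cite[Theorems 1.2 and 1.4]{YZ}, every solution invades $\Omega_1$ if, for some $T>0$,
\begin{equation}\label{YZ1}
\limsup_{t\to\infty}\frac1T\int_t^{t+T}\frac{\beta^2}{\alpha}<4\lambda_0\mu .
\end{equation}
Suppose instead that $b_i\cdot e\ge\chi(t)>0$ for $t\ge t_0$ and a unit vector $e$, and let $d_e$ be the width of $\Omega_1$ in the direction $e$. By \cite[Theorems 1.3 and 1.5]{YZ}, every solution dies out if $\chi/\alpha$ is locally absolutely continuous and
\begin{equation}\label{YZ2}
\liminf_{t\to\infty}\frac1T\int_t^{t+T}\Big(\frac{\chi^2}{\alpha}-2d_e\big((\chi/\alpha)'\big)_+\Big)>4\Lambda_0\mu .
\end{equation}
An example in \cite{YZ} shows that the two constants cannot be improved. The conditions themselves, however, are not necessary, and they leave a gap. Our aim is to replace them by optimal conditions and to describe the dynamics in the gap. We distinguish three regimes.

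\medskip
{\it General degenerate regime.} Here nothing is assumed beyond the hypotheses of \cite{YZ}, which are listed as (H1)--(H4) in Section \ref{sec:pre}. For $s<t$, let $\hat\alpha_{s,t}$ be the derivative of the greatest convex minorant of $\tau\mapsto\int_s^\tau\alpha$ on $[s,t]$. Put $c_*=2\sqrt{\lambda_0\mu}$ and
\[
S(s,t)=\int_s^t\sqrt{\hat\alpha_{s,t}},\qquad
R(c)=\limsup_{s\to\infty}\ \sup_{t>s}\Big(\int_s^t\beta-c\,S(s,t)\Big)\in[0,\infty].
\]
The function $R$ is nonincreasing. If $\alpha$ is nonincreasing, then simply $S(s,t)^2=(t-s)\int_s^t\alpha$.

\begin{theorem}\label{thm1}
Let {\rm(H1)--(H4)} hold.
\begin{itemize}
\item[(a)] Every solution of \eqref{main} invades $\Omega_1$ if
\begin{equation}\label{crit}
\lim_{c\uparrow c_*}R(c)=0 .
\end{equation}
\item[(b)] Suppose that \eqref{crit} fails and that $\alpha,\beta$ are locally H\"older continuous. Let $A_i^{(1)}=-\lambda_0\alpha\Delta_x+\beta\,e\cdot\nabla_x$, with any unit vector $e$. Then there is a smooth function $\epsilon(t)\to0$ such that no solution invades $\Omega_1$ once $f$ is replaced by $f-\epsilon(t)u$.
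\end{itemize}
\end{theorem}

The system in (b) still satisfies (H1)--(H4) and has the same limit \eqref{limit}. Thus, for any given domain and limiting system, \eqref{crit} is \emph{necessary and sufficient} for the conclusion of \cite[Theorems 1.2(b) and 1.4(b)]{YZ} to hold for all systems with the rates $\alpha,\beta$. No borderline case is left.

For extinction, let $\chi\ge0$ be continuous on $[t_0,\infty)$ and define
\[
E_d(t)=\sup_{p}\Big\{\int_{t_0}^t\big(2\chi p-\alpha p^2-2d\,(p')_+\big)-2d\,p(t_0)\Big\},\qquad
\cE(d)=\liminf_{t\to\infty}\frac{E_d(t)}t ,
\]
where $p$ runs over the nonnegative absolutely continuous functions on $[t_0,t]$.

\begin{theorem}\label{thm2}
Let {\rm(H1)--(H4)} hold, and let $b_i\cdot e\ge\chi(t)$ for $t\ge t_0$ and all $i$.
\begin{itemize}
\item[(a)] If $\cE(d_e)>4\Lambda_0\mu$, then every solution tends to zero uniformly on $\overline\Omega$.
\item[(b)] Let $A_i^{(1)}=-\Lambda_0\alpha\Delta_x+\chi\,e\cdot\nabla_x$ for $t\ge t_0$, and let $\Omega_1$ contain a segment parallel to $e$ of length greater than $d>0$. If $\cE(d)<4\Lambda_0\mu$, then no solution tends to zero uniformly. If $\cE(d)=4\Lambda_0\mu$, then some solution does not, after a perturbation of $f$ that preserves {\rm(H3)}, {\rm(H4)} and $\tilde f$.
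\end{itemize}
\end{theorem}

Hence $d^*=\sup\{d>0:\cE(d)>4\Lambda_0\mu\}$, with $\sup\emptyset=0$, is the critical width. All systems die out on all narrower domains, and this fails on every wider interval or ball. Conditions \eqref{YZ1} and \eqref{YZ2} are strictly stronger than ours; see Remark \ref{rem:compare} and Example \ref{ex:osc}.

Convex hulls of the cumulative variance are known to govern the extremes of time-inhomogeneous branching processes \cite{BK,FZ,M}, and the definition of $S$ is borrowed from that theory. In our problem the coefficients may oscillate on all scales in space and time, and the population has to remain in an arbitrarily small ball forever. We achieve this by averaging fronts built on two different partitions of the time axis.

\medskip
{\it Regularly degenerate regime.} The bounds \eqref{bounds} alone cannot decide the fate of an individual system. Put $\rho=\alpha^{-1/2}$, which plays the role of the length of the habitat. Hypothesis (H5) in Section \ref{sec:reg} says that $\rho'\to\kappa\in[0,\infty)$ and that $\rho^2a_i$, $\rho b_i$ are asymptotic to $\omega$-periodic functions $\tilde a_i$, $\tilde b_i$ of $(x,y,t)$. Let $-H(x,p)$ be the principal periodic Dirichlet eigenvalue on $\Omega_2$ of
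\[
\partial_t+\tilde A^{(2)}-\tilde f_u(y,t,0)-Q_{x,p},\qquad Q_{x,p}=\diag\big(p\cdot\tilde a_ip+\tilde b_i\cdot p\big),
\]
and let $L(x,v)=\sup_p\,(p\cdot v-H(x,p))$. For $x\in\overline\Omega_1$ define
\begin{equation}\label{lam}
\bar\lambda(x)=\inf_\gamma\ \sup_{s>0}\ \frac{\int_{-s}^0e^{\kappa\tau}L(\gamma,\dot\gamma)\,d\tau}{\int_{-s}^0e^{\kappa\tau}\,d\tau},
\end{equation}
where $\gamma:(-\infty,0]\to\overline\Omega_1$ is locally absolutely continuous and $\gamma(0)=x$.

\begin{theorem}\label{thm3}
Let {\rm(H1)--(H5)} hold.
\begin{itemize}
\item[(a)] Every solution tends to zero uniformly on $F\times\overline\Omega_2$, for each compact subset $F$ of $\{x\in\overline\Omega_1:\bar\lambda(x)>0\}$.
\item[(b)] Every solution invades $\{x\in\Omega_1:\bar\lambda(x)<0\}$.
\item[(c)] If $\kappa>0$, then $\{\bar\lambda=0\}$ has empty interior. If $\kappa=0$ and $\tilde a_i,\tilde b_i$ do not depend on $x$, then $\bar\lambda\equiv-\min_pH(p)$.
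\end{itemize}
\end{theorem}

Formula \eqref{lam} is a discounted, state-constrained, infinite-horizon relative of the formulas for KPP fronts due to Freidlin \cite{F} and Evans and Souganidis \cite{ES}; see \cite{BES,FL} for systems. It produces a third outcome, in which only a part of the habitat is invaded. For a linear scalar equation on a moving interval, growth on part of the domain was found by Allwright \cite{A} from exact solutions.

\medskip
{\it Critically degenerate regime.} Suppose that $\kappa=0$, that $\tilde a_i,\tilde b_i$ do not depend on $x$, and that $\min H=H(p_0)=0$. Then $\bar\lambda\equiv0$, and $p_0\ne0$ because $H(0)=\mu$. Put
\[
\cD=\tfrac12\nabla^2H(p_0),\quad \xi(x)=-p_0\cdot x,\quad \xi_0=\inf_{\Omega_1}\xi,\quad \Omega_1^\sigma=\Omega_1\cap\{\xi<\sigma\},
\]
\[
K(\sigma)=\inf_{0\ne\varphi\in C_c^\infty(\Omega_1^\sigma)}\frac{\int\nabla\varphi\cdot\cD\nabla\varphi}{\int(\sigma-\xi)\varphi^2},\qquad\sigma>\xi_0 .
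\]
Hypothesis (H6) in Section \ref{sec:crit} adds the convexity of $\Omega_1$ and a rate of convergence for the coefficients. Under it, $K$ extends to a decreasing homeomorphism from $[\xi_0,\infty]$ onto $[0,\infty]$.

\begin{theorem}\label{thm4}
Let {\rm(H1)--(H6)} hold, let $\rho^2\rho'\to k_0\in[0,\infty]$, and put $\sigma_*=K^{-1}(k_0)$. Then every solution tends to zero uniformly on $\Omega_1^\sigma\times\Omega_2$ for each $\sigma<\sigma_*$, and invades $\Omega_1\cap\{\xi>\sigma_*\}$. In particular, it dies out if $k_0=0$ and invades $\Omega_1$ if $k_0=\infty$.
\end{theorem}

The dividing growth rate is thus $\rho\asymp t^{1/3}$. This scale is familiar from branching Brownian motion with absorption at the critical drift \cite{K,BBS}.

Two borderline questions are not settled here: extinction at the width $d^*$ itself when $\cE(d^*)\le4\Lambda_0\mu$, and the behavior on $\{\bar\lambda=0\}$ beyond what Theorem \ref{thm4} gives. That theorem shows that the latter is not determined by $H$ and $\kappa$.

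Section \ref{sec:pre} contains the hypotheses and the comparison tools. Sections \ref{sec:gen}--\ref{sec:crit} treat the three regimes in turn, and Section \ref{sec:app} applies the results to a stretching strip.

\section{Assumptions and comparison arguments}\label{sec:pre}

The domains $\Omega_1,\Omega_2$ are bounded and of class $C^{2+\theta}$, with $0<\theta<1$. Inequalities between vectors are componentwise. We assume the following.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item The symmetric matrices $a_i$ and the vectors $b_i$ are H\"older continuous on $\overline\Omega\times[0,T]$ for each $T$. They satisfy \eqref{bounds} with constants $0<\lambda_0\le\Lambda_0$ and continuous functions $\alpha>0$, $\beta\ge0$ tending to zero.
\item $A_i^{(2)}$ and $\tilde A_i^{(2)}$ are uniformly elliptic operators in $y$, in nondivergence form and without zero order term, with coefficients in $C^{\theta,\theta/2}(\overline\Omega_2\times\R_+)$. The operator $\tilde A_i^{(2)}$ is $\omega$-periodic, and the coefficients of $A_i^{(2)}-\tilde A_i^{(2)}$ tend to zero uniformly as $t\to\infty$.
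\item $f,\tilde f,f_u,\tilde f_u$ are continuous and $\tilde f$ is $\omega$-periodic. The functions $f$, $\tilde f$ and $M:=\tilde f_u(y,t,0)$ belong to $C^{\theta,\theta/2}(\overline\Omega_2\times[0,T])$ for each $T$, uniformly for bounded $u$. As $t\to\infty$, $f-\tilde f\to0$ uniformly for bounded $u$, and $f_u(y,t,0)-M\to0$ uniformly.
\item On a box $\mathbb M=[0,\bar u]$ with $\bar u\gg0$, the matrices $f_u,\tilde f_u$ are cooperative and irreducible, $f(y,t,0)=0$, and $f_i\le0$ where $u_i=\bar u_i$. For $0<s<1$ and $0\ll u\in\mathbb M$, we have $f(y,t,su)\ge sf(y,t,u)$ and $\tilde f(y,t,su)\gneq s\tilde f(y,t,u)$.
\end{enumerate}
Let $\one=(1,\dots,1)^\top$ and $\bd(y)=\dist(y,\partial\Omega_2)\one$. If $n_2=0$, then $\Omega_2$ is a point, $A^{(2)}=0$, $\bd=\one$, and no H\"older condition is imposed on $\tilde f$ or $M$. We write $g\asymp h$ if $C^{-1}h\le g\le Ch$, and we set $A_i=A_i^{(1)}+A_i^{(2)}$. Solutions stay in $\mathbb M$.

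We use the following result on the nondegenerate problem \cite[Theorem 1.1 and Lemma 4.1]{YZ}. Under (H2)--(H4) and $\mu>0$, system \eqref{limit} has a unique positive $\omega$-periodic solution $w^*$ in $\mathbb M$, and each nontrivial $\mathbb M$-valued solution of
\begin{equation}\label{cross}
\partial_tw+A^{(2)}w=f(y,t,w)\ \text{ in }\Omega_2,\qquad w=0\ \text{ on }\partial\Omega_2,
\end{equation}
satisfies $\|w-w^*\|_{C^1(\overline\Omega_2)}\to0$ as $t\to\infty$.

We call $U\le\bar u$ a \emph{subsolution} if $(\partial_t+A_i)U_i\le f_i(y,t,U_+)$ wherever $U_i>0$. We call $U\ge0$ a \emph{supersolution} if $(\partial_t+A_i)U_i\ge(f_u(y,t,0)U)_i$ wherever $U_i<\bar u_i$. Note that $f(y,t,u)\le f_u(y,t,0)u$ by (H4). So the difference $w=U-u$ in the first case, or $w=u-U$ in the second, satisfies $(\partial_t+A_i)w_i\le C\sum_j(w_j)_+$ wherever $w_i>0$. Considering a positive maximum of $e^{-C't}w_i$ with $C'>mC$, we see that $w\le0$ in a cylinder if this holds on its parabolic boundary.

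By irreducibility, the strong maximum principle and the Hopf lemma,
\begin{equation}\label{hopf}
u\ge\delta\bd\quad\text{on }F\times\Omega_2\times[t_1,t_2]\ \text{ for some }\delta>0,
\end{equation}
whenever $F\subset\Omega_1$ is compact and $0<t_1\le t_2$.

Put $\cL=\partial_t+\tilde A^{(2)}-M$ and $\cL_t=\partial_t+A^{(2)}-M$. Let $Q(y,t)$ be a diagonal, periodic, H\"older continuous matrix. By the Krein--Rutman theory (see \cite{H,BH}), the periodic Dirichlet problem for $\cL-Q$ has an algebraically simple principal eigenvalue $-\mu(Q)$, with an eigenfunction $\phi\asymp\bd$. For $s>\mu(Q)$, the equation $(\cL-Q+s)\Phi=\one$ has a periodic solution $\Phi\asymp\bd$. Both functions are $C^{2,1}$ up to the boundary. Clearly $\mu(0)=\mu$ and $\mu(Q+sI)=\mu(Q)+s$.

If $\psi\asymp\bd$ is periodic and $(\cL-Q+s)\psi\ge0$, then comparing $e^{st}\psi$ with $e^{\mu(Q)t}\phi$ gives $\mu(Q)\le s$. Taking for $\psi$ an eigenfunction, or the componentwise geometric mean of two, shows that $\mu(Q)$ is nondecreasing and convex in $Q$.

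The next two lemmas adapt arguments from \cite[Sections 2 and 3]{YZ}.

\begin{lemma}\label{lem:psi}
Let $\eps>0$.
\begin{itemize}
\item[(i)] There are periodic $C^{2,1}$ functions $\psi^+\asymp\one$ and $\psi^-\asymp\bd$ such that, for large $t$,
\[
(\cL_t-Q+\mu(Q))\psi^+\ge-\eps\psi^+,\qquad(\cL_t-Q+\mu(Q))\psi^-\le\eps\psi^-.
\]
\item[(ii)] For each $C\ge1$ there are $r_*,T>0$ such that $f(y,t,z)\ge(M-\eps)z$ whenever $t\ge T$, $z\ge0$ and $\max_jz_j\le\min\{r_*,C\min_jz_j\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\Phi$ for $s=\mu(Q)+\eps$, and let $\psi^+=\Phi+\delta\one$ and $\psi^-=\phi-\delta\Phi$. For small $\delta$,
\[
(\cL-Q+\mu(Q)+\eps)\psi^+\ge\tfrac12\one,\qquad
(\cL-Q+\mu(Q)-\eps)\psi^-=-\eps\phi+2\eps\delta\Phi-\delta\one\le-\delta\one .
\]
It remains to note that $(\cL_t-\cL)\psi^\pm\to0$ uniformly.

(ii) By (H3), we can choose first $r_*$ and then $T$ so that $f(y,t,z)\ge Mz-(\eps r_*/C)\one$ when $t\ge T$, $z\ge0$ and $\max_jz_j=r_*$. This proves the claim when $\max_jz_j=r_*$. Subhomogeneity extends it to smaller $z$.
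\end{proof}

By Lemma \ref{lem:psi}, for each $\mu'<\mu$ there are a time $T_0$ and a small periodic function $\psi\asymp\bd$ with the following property: $z(x,t)\psi(y,t)$ is a subsolution for $t\ge T_0$ whenever
\begin{equation}\label{scalar}
0\le z\le1,\qquad \partial_tz+A_i^{(1)}z\le\mu'z\quad(1\le i\le m).
\end{equation}
We call such a $\psi$ a \emph{$\mu'$-profile}. Likewise, for each $\mu'>\mu$ there is a periodic $\psi^+\ge\bar u$ with
\begin{equation}\label{upperprofile}
\big(\partial_t+A^{(2)}-f_u(y,t,0)\big)\psi^+\ge-\mu'\psi^+\quad\text{for large }t.
\end{equation}

\begin{lemma}\label{lem:up}
Every solution satisfies $u\le C\bd$ for $t\ge1$. If $u\ge\delta\bd$ on $B\times\Omega_2\times[T,\infty)$ for an open ball $B\subset\Omega_1$ and some $\delta>0$, then $u$ invades $B$.
\end{lemma}

\begin{proof}
Let $\bar w$ solve \eqref{cross} with $\bar w_i(y,0)=\max_xu_i(x,y,0)$. Then $u\le\bar w$, $\bar w-w^*\to0$, and $\bar w\le C\bd$ for $t\ge1$. We may assume $T\ge1$.

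Let $F\subset B$ be compact and $\varrho_0=\min\{1,\delta/C\}$. Choose $\varrho\in C^2(\overline B,[\varrho_0,1])$ equal to $1$ on $F$ and to $\varrho_0$ on $\partial B$. By (H1), $A_i^{(1)}\varrho\le\epsilon(t)\varrho$ for a smooth positive function $\epsilon(t)\to0$. Let $w$ solve \eqref{cross} with the reaction $f-\epsilon(t)w$ and with $w(T)=\varrho_0\bar w(T)$. Then $w\le\bar w$, and $w-w^*\to0$ by the quoted result. By subhomogeneity, $\varrho w$ is a subsolution. On the parabolic boundary of $B\times\Omega_2\times[T,\infty)$ we have $\varrho w\le\varrho_0\bar w\le u$. Hence $w\le u\le\bar w$ for $x\in F$ and $t\ge T$.
\end{proof}

\section{General degenerate regime}\label{sec:gen}

\subsection{Fronts with variable slope}

\begin{lemma}\label{lem:q}
For $s<t$ and $\eps>0$ there is a smooth nonincreasing function $q$ on $[s,t]$ such that $q\ge\frac12(\sup_{[s,\infty)}\alpha)^{-1/2}$ and
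\[
\int_\tau^t\alpha q^2\le t-\tau\quad(s\le\tau\le t),\qquad
\Big|\int_s^t\alpha q-S(s,t)\Big|+\Big|\int_s^t\frac1q-S(s,t)\Big|\le\eps .
\]
\end{lemma}

\begin{proof}
The function $\hat\alpha=\hat\alpha_{s,t}$ is continuous and nondecreasing. It equals $\alpha$ at the interior points where the minorant touches the primitive of $\alpha$. On each complementary interval $(\tau_1,\tau_2)$ it is constant and equal to the mean of $\alpha$, and there $\int_\tau^{\tau_2}\alpha\le\int_\tau^{\tau_2}\hat\alpha$. Hence $q_0=\hat\alpha^{-1/2}$ satisfies $q_0\ge(\max_{[s,t]}\alpha)^{-1/2}$ and both displayed relations, with $\eps=0$. Now approximate $q_0$ uniformly from below by smooth nonincreasing functions.
\end{proof}

\begin{proposition}\label{prop:front}
For each $k>1$ there is $\ell=\ell(k,\lambda_0,\Lambda_0,n_1)>0$ with the following property. Let $\psi$ be a $\mu'$-profile and let $[s,t]\subset[T_0,\infty)$. Let the curve $\gamma$ and the positive functions $p,r,h$ be $C^1$ on $[s,t]$, with
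\[
\overline B(\gamma,r)\subset\Omega_1,\qquad p'\le0,\qquad pr\ge2\ell,\qquad h\le1,
\]
\[
r'\le2\lambda_0\alpha p-\sup_{i,x,y}|b_i-\gamma'|,\qquad h'\le(\mu'-k\lambda_0\alpha p^2)h .
\]
If $u\ge h\psi$ on $B(\gamma,r)\times\Omega_2$ at time $s$, then $u\ge h\psi$ on $B(\gamma,r-\ell/p)\times\Omega_2$ at all times in $[s,t]$.
\end{proposition}

\begin{proof}
Fix a smooth nonincreasing function $\zeta$ on $(-\infty,0]$ with $\zeta=1$ on $(-\infty,-2]$ and $\zeta(\eta)=-\eta$ on $[-\frac12,0]$. For an integer $N\ge3$, let $Z(\eta)=\zeta(\eta/N)^N$ for $\eta\le0$ and $Z(\eta)=0$ for $\eta>0$. Put $\ell=2N$. Then $Z\in C^2(\R)$ and $Z=1$ on $(-\infty,-\ell]$. Where $Z>0$,
\[
P:=-Z'/Z\ge0,\qquad Z''/Z=(1-1/N)P^2+O(1/N).
\]

It suffices to check \eqref{scalar} for $z=hZ\big(p(|x-\gamma|-r)\big)$. This is clear unless the argument of $Z$ lies in $(-\ell,0)$, and there $p|x-\gamma|\ge\ell$. Since $p'(|x-\gamma|-r)\ge0$, we have
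\[
\frac{\partial_tz+b_i\cdot\nabla z}z\le\frac{h'}h+pP\,(r'+|b_i-\gamma'|)\le\mu'+\lambda_0\alpha p^2(2P-k).
\]
The matrix $\nabla^2z/z$ has the radial eigenvalue $p^2Z''/Z$ and the tangential eigenvalues $-pP/|x-\gamma|\ge-p^2P/\ell$. Therefore
\[
\frac{\partial_tz+A_i^{(1)}z}z\le\mu'-\lambda_0\alpha p^2\Big(k-1+(P-1)^2-\frac CN(1+P^2)\Big),
\]
with $C=C(\lambda_0,\Lambda_0,n_1)$. For large $N$, the bracket is nonnegative for every $P$.
\end{proof}

\subsection{The persistence criterion}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
Fix a ball $\overline B(x_0,2\bar r)\subset\Omega_1$. We proceed in three steps.

\medskip\noindent{\it Step 1. Choice of constants.}
By \eqref{crit}, $R(c_*)=0$ and $R(c_0)<\infty$ for some $c_0\in(0,c_*)$. Choose $D,g>0$ with
\[
(c_*/c_0)\big(D-R(c_0)\big)>(1+g)D .
\]
Next choose $\nu\in(0,1)$ with $\nu(1+g)D\le\bar r/16$, and an integer $J$ with $\eta:=D/J\le\bar r/16$. Put $c=c_*/(1+\nu g/2)$, and take $k>1$ such that $\mu':=kc^2/(4\lambda_0)<\mu$. Let $\psi$ be a $\mu'$-profile, and let $\ell$ be as in Proposition \ref{prop:front}. Below, $T$ is large, $t>T$ is arbitrary, and $o(1)$ refers to $T\to\infty$, uniformly in $t$.

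\medskip\noindent{\it Step 2. Two partitions.}
Cut $[T,t]$ into consecutive \emph{fine} intervals $I_1,I_2,\dots$ with $\int_{I_j}\beta=\eta$. Group them, $J$ at a time, into \emph{coarse} intervals. The last interval of each kind ends at $t$ and may be incomplete.

Apply Lemma \ref{lem:q} with $\eps=1/T$ on every fine interval to define a function $q_1$ on $[T,t]$, and on every coarse interval to define $q_2$. By the definition of $R$, on complete fine and complete coarse intervals respectively,
\begin{equation}\label{gain}
c_*\int\alpha q_1\ge\eta-o(1),\qquad c_*\int\alpha q_2\ge(1+g)D .
\end{equation}
Let $q=(1-\nu)q_1+\nu q_2$ and $p=cq/(2\lambda_0)$. Then $p$ is smooth and nonincreasing on each fine interval, and $\eps_T:=\ell/\inf p=o(1)$. By convexity,
\begin{equation}\label{credit}
\int_\tau^t\alpha q^2\le t-\tau,\qquad T\le\tau\le t .
\end{equation}

Put $\Delta_j=\int_{I_j}(\beta-c\alpha q)+\eps_T$. By \eqref{gain}, the sum of the $\Delta_j$ over a complete coarse interval is at most
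\[
D-\frac{1+\nu g}{1+\nu g/2}\,D+o(1)<0 .
\]
For a single complete fine interval,
\[
\Delta_j\le\eta\Big(1-\frac{1-\nu}{1+\nu g/2}\Big)+o(1)\le\nu(1+g)\eta+o(1),
\]
and for the last one $\Delta_j\le\eta+o(1)$. A run of consecutive fine intervals consists of complete coarse intervals and at most $2J$ other fine intervals. We may therefore fix $T$ so large that, for every $t$ and every such run,
\begin{equation}\label{run}
\sum\Delta_j\le2\nu(1+g)D+\eta+o(1)\le\bar r/4,\qquad\text{and}\qquad\eps_T\le\bar r/4 .
\end{equation}

\medskip\noindent{\it Step 3. Propagation of the lower bound.}
By \eqref{hopf}, $u\ge\delta\psi$ on $B(x_0,\bar r)\times\Omega_2$ at time $T$, where $\delta\in(0,1)$ does not depend on $t$. Set
\[
h(\tau)=\delta\exp\Big(-\mu'\int_\tau^t(1-\alpha q^2)\Big).
\]
Then $h'=(\mu'-k\lambda_0\alpha p^2)h$ and $h(t)=\delta$, while $h\le\delta$ by \eqref{credit}.

Let $r_0=\bar r$ and $r_j=\min\{\bar r,r_{j-1}-\Delta_j\}$. Each $\bar r-r_j$ is the sum of the $\Delta_i$ over a possibly empty run, so $r_j\ge3\bar r/4$ by \eqref{run}. On $I_j$, let $r$ start from $r_{j-1}$ and solve $r'=\vartheta_jc\alpha q-\beta$. Its final value is at most $r_j+\eps_T$ if $\vartheta_j=0$, and at least $r_j+\eps_T$ if $\vartheta_j=1$. Choose $\vartheta_j\in[0,1]$ so that it equals $r_j+\eps_T$. Then, on $I_j$,
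\[
\bar r/2\le r_{j-1}-\eta\le r\le r_j+\eps_T+\eta\le2\bar r,\qquad pr\ge2\ell .
\]
By Proposition \ref{prop:front} with $\gamma\equiv x_0$ and induction, $u\ge h\psi$ on $B(x_0,r_j)\times\Omega_2$ at the end of $I_j$. In particular, $u\ge\delta\psi$ on $B(x_0,3\bar r/4)\times\Omega_2$ at time $t$. Since $t$ and $x_0$ are arbitrary, Lemma \ref{lem:up} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
There is $\sigma_0>0$ such that $R(c)>2\sigma_0$ for all $c<c_*$. Take positive numbers $\mu_j<\mu$ tending to $\mu$, and let $\psi_j^+\ge\bar u$ satisfy \eqref{upperprofile} with $\mu'=\mu+1/j$. Choose successively disjoint intervals $[s_j,t_j]$, with $s_j\to\infty$, on which this inequality holds and
\[
\int_{s_j}^{t_j}\beta-2\sqrt{\lambda_0\mu_j}\,S(s_j,t_j)>2\sigma_0 .
\]
On $[s_j,t_j]$, take $q$ from Lemma \ref{lem:q} and put
\[
p=\sqrt{\mu_j/\lambda_0}\,q,\qquad\sigma(t)=\int_{s_j}^t\Big(\beta-\lambda_0\alpha p-\frac{\mu_j}p\Big).
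\]
If $\eps$ in that lemma is small, then $\sigma(t_j)\ge2\sigma_0$. Since $\alpha\to0$, we may choose $s_j$ so large that also $e^{-\sigma_0p}\|\psi_j^+\|_\infty\le1/j$.

Let $\epsilon\ge0$ be smooth, tend to zero, and equal $\mu+1/j-\mu_j$ on $[s_j,t_j]$. After a translation, $\inf_{\Omega_1}x\cdot e=0$. The function $z=e^{p(x\cdot e-\sigma)}$ satisfies $z\ge1$ at time $s_j$, and
\[
\partial_tz+A_i^{(1)}z=\big(\mu_j+p'(x\cdot e-\sigma)\big)z\ge\mu_jz\qquad\text{wherever }z<1 .
\]
So $z\psi_j^+$ is a supersolution on $[s_j,t_j]$ for the reaction $f-\epsilon(t)u$. It follows that $u(x,y,t_j)\le\one/j$ whenever $x\cdot e\le\sigma_0$. Hence $u$ does not invade $\Omega_1$.
\end{proof}

\subsection{The extinction criterion}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Write $d=d_e$, and translate so that $-d\le x\cdot e\le0$ on $\Omega_1$. For a nonnegative $p\in C^1[t_0,t]$, let
\[
z(x,\tau)=\exp\frac1{4\Lambda_0}\Big(2p(\tau)\,x\cdot e+2d\,p(t_0)-\int_{t_0}^\tau\big(2\chi p-\alpha p^2-2d(p')_+\big)\Big).
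\]
Then $z\ge1$ at time $t_0$. Since $e\cdot a_ie\le\Lambda_0\alpha$, $b_i\cdot e\ge\chi$ and $p'\,x\cdot e\ge-d(p')_+$, we have $\partial_\tau z+A_i^{(1)}z\ge0$.

Choose $\mu'>\mu$ with $4\Lambda_0\mu'<\cE(d)$, and take $\psi^+$ as in \eqref{upperprofile}. As $\psi^+\asymp\one$, that inequality holds for all times if $\mu'$ is replaced by a suitable continuous function $\tilde\mu(\tau)$ that is eventually equal to $\mu'$. Then $\exp(\int_{t_0}^\tau\tilde\mu)\,z\psi^+$ is a supersolution. By density, the supremum defining $E_d(t)$ may be taken over $C^1$ functions. Optimizing in $p$, we get
\[
\|u(\cdot,t)\|_\infty\le C\exp\Big(\mu't-\frac{E_d(t)}{4\Lambda_0}\Big)\to0 .\qedhere
\]
\end{proof}

This proof uses the nonlinearity only through $f(y,t,u)\le f_u(y,t,0)u$. It therefore also covers the setting of \cite[Theorems 1.3 and 1.5]{YZ}, where $\mathbb M$ is replaced by $\R^m_+$. For the converse we need one half of the classical duality between taut strings and total variation penalties.

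\begin{lemma}\label{lem:string}
For $t>t_0$ and $\eps>0$ there is $g\in C^1([t_0,t],[-\eps,d+\eps])$ such that $\int_{t_0}^t(\chi-g')^2/\alpha\le E_d(t)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection onto $[0,d]$, and let $g$ minimize $\int(\chi-g')^2/\alpha+j\int(g-\pi g)^2$ in $H^1(t_0,t)$. The minimum is bounded independently of $j$. So the minimizers are equicontinuous, and they take values in $[-\eps,d+\eps]$ for large $j$.

For $p=(\chi-g')/\alpha$, the Euler--Lagrange equations are $p'=-j(g-\pi g)$ and $p(t_0)=p(t)=0$. In particular $g\in C^1$. Also $g<0$ where $p'>0$, and $g>d$ where $p'<0$. Thus
\[
\int\alpha p^2=\int\chi p+\int p'g\le\int\chi|p|-\frac d2\int|p'|=\int\chi|p|-d\int(|p|')_+ .
\]
Using $|p|$ in the definition of $E_d(t)$ now gives $E_d(t)\ge\int\alpha p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Let $G_i(u)=u_i(1-u_i/\bar u_i)$. For a constant $\epsilon\ge0$, the reaction $f+\epsilon G$ satisfies (H3) and (H4), with $\tilde f+\epsilon G$ and $\mu+\epsilon$ in place of $\tilde f$ and $\mu$. Fix a $(\mu/2)$-profile $\psi_0$ for $f$. It is also one for $f+\epsilon G$, since $G\ge0$ on $\mathbb M$. Put $\delta_0=\min_t\|\psi_0(\cdot,t)\|_\infty$.

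\medskip\noindent{\it Step 1.} We claim that if $\cE(d)<4\Lambda_0(\mu+\epsilon)$ and the reaction equals $f+\epsilon G$ for large times, then every solution satisfies $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\ge\delta_0$.

We use Proposition \ref{prop:front} with $\lambda_0=\Lambda_0$. Choose $k\in(1,2)$ and $\mu'<\mu+\epsilon$ with $k^3\cE(d)<4\Lambda_0\mu'$, and let $\psi$ be a $\mu'$-profile for $f+\epsilon G$. Let $\Sigma\subset\Omega_1$ be a closed segment parallel to $e$ and longer than $d$. Choose $\eta>0$ with $6\eta<\dist(\Sigma,\partial\Omega_1)$, and put $p_*=\ell/((k-1)\eta)$. Fix any large $T$. By \eqref{hopf}, at time $T$ we have $u\ge\delta\psi$ within distance $4\eta$ of $\Sigma$, for some $\delta\in(0,1)$.

For $t>T$, Lemma \ref{lem:string} gives a $C^1$ curve $\gamma$ in $\Sigma$ such that $\tilde\beta:=|\chi e-\gamma'|$ satisfies $\int_T^t\tilde\beta^2/\alpha\le E_d(t)$. Cut $[T,t]$ into intervals $I$ with $\int_I\tilde\beta=\eta$, the last one possibly incomplete. On each $I$ take the constant
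\[
p=\max\Big\{p_*,\ \frac{k\int_I\tilde\beta}{2\Lambda_0\int_I\alpha}\Big\}.
\]
On $I$, let $r$ start from $4\eta$ and solve $r'=2\vartheta\Lambda_0\alpha p-\tilde\beta$. If $I$ is complete, choose $\vartheta\in[0,1]$ so that the final value is $4\eta+\ell/p$. This is possible because $\ell/p\le(k-1)\eta$. If $I$ is incomplete, take $\vartheta=0$. Then $3\eta\le r\le6\eta$, $pr\ge2\ell$ and $r-\ell/p\ge2\eta$.

Let $h(\tau)=\delta\exp\int_T^\tau(\mu'-k\Lambda_0\alpha p^2)$. By the Cauchy--Schwarz inequality on each $I$,
\[
\log\frac{h(t)}\delta\ge\mu'(t-T)-k\Lambda_0p_*^2\int_T^t\alpha-\frac{k^3}{4\Lambda_0}E_d(t).
\]
The right side is unbounded above in $t$. For a suitable $t$ there is therefore a first time $t'>T$ with $h(t')=1$. By Proposition \ref{prop:front}, $u\ge\psi$ on $B(\gamma(t'),2\eta)\times\Omega_2$ at time $t'$.

We have $\psi\ge\delta_1\psi_0$, where $\delta_1\in(0,1)$ does not depend on $T$. Apply Proposition \ref{prop:front} from time $t'$, with the profile $\psi_0$, the fixed center $\gamma(t')$, and
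\[
p=2\ell/\eta,\qquad r(\tau)=2\eta-\int_{t'}^\tau\chi,\qquad h(\tau)=\delta_1e^{\mu(\tau-t')/4}.
\]
This $h$ reaches $1$ after a time independent of $T$. As $\alpha,\chi\to0$, the hypotheses hold until then if $T$ is large. At that moment $\|u\|_\infty\ge\delta_0$. Since $T$ is arbitrarily large, the claim follows.

\medskip\noindent{\it Step 2.} If $\cE(d)<4\Lambda_0\mu$, take $\epsilon=0$. If $\cE(d)=4\Lambda_0\mu$, fix an initial datum and construct $\epsilon(t)$ in stages. At stage $j$, keep $\epsilon=1/j$ until a time later than $j$ at which $\|u\|_\infty\ge\delta_0/2$. Such a time exists by Step 1. Then lower $\epsilon$ smoothly to $1/(j+1)$ during one unit of time. The reaction $f+\epsilon(t)G$ has the required properties.
\end{proof}

\begin{remark}\label{rem:compare}
The choice $p=\chi/\alpha$ shows that \eqref{YZ2} implies $\cE(d_e)>4\Lambda_0\mu$. By the Cauchy--Schwarz inequality, \eqref{YZ1} implies
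\begin{equation}\label{means}
\limsup_{t\to\infty}\frac{\big(\int_t^{t+T}\beta\big)^2}{T\int_t^{t+T}\alpha}<4\lambda_0\mu .
\end{equation}
In turn, \eqref{means} implies \eqref{crit}. Indeed, let $c<c_*$ be such that $c^2$ exceeds the left side. Cut $[s,t]$ into intervals $I_1,\dots,I_N$ of length $T$ and a shorter remainder. For large $s$, $j<N$ and any nonincreasing $q>0$,
\[
\int_{I_j}\alpha q+\int_{I_{j+1}}\frac1q\ge2\Big(T\int_{I_j}\alpha\Big)^{1/2}\ge\frac2c\int_{I_j}\beta .
\]
Summing over $j$ and using Lemma \ref{lem:q}, we get $\int_s^t\beta-cS(s,t)\le2T\sup_{[s,\infty)}\beta$. Hence $R(c)=0$.
\end{remark}

\begin{example}\label{ex:osc}
If $\beta\in L^1(\R_+)$, then \eqref{crit} holds however large $\beta^2/\alpha$ is. Next, let
\[
A_i^{(1)}=-\frac{a(t)}{1+t}\Delta_x+\frac{b(t)}{\sqrt{1+t}}\,e\cdot\nabla_x ,
\]
where $a,b$ are smooth, positive and $\omega$-periodic, and $b/a$ is not constant. Denote time averages by $\langle\cdot\rangle$. Condition \eqref{YZ1} requires $\langle b^2/a\rangle<4\mu$, and \eqref{YZ2} never holds. The true threshold is given by the smaller number $\langle b\rangle^2/\langle a\rangle$. If it is less than $4\mu$, then \eqref{means} gives invasion. If it is greater, then Theorem \ref{thm2}(a) with $p=\sqrt{1+t}\,\langle b\rangle/\langle a\rangle$ gives extinction.
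\end{example}

\section{Regularly degenerate regime}\label{sec:reg}

In this section we add the following hypothesis.
\begin{enumerate}[label=(H\arabic*),leftmargin=*,start=5]
\item $\rho=\alpha^{-1/2}$ is $C^1$ and $\rho'\to\kappa\in[0,\infty)$. There are $\omega$-periodic $\tilde a_i,\tilde b_i\in C^{\theta,\theta/2}(\overline\Omega\times\R)$ such that $\rho^2a_i-\tilde a_i\to0$ and $\rho b_i-\tilde b_i\to0$ uniformly on $\overline\Omega$.
\end{enumerate}
We extend $\tilde a_i,\tilde b_i$ to $x$ in a neighborhood of $\overline\Omega_1$ by the nearest point projection. Recall that $H(x,p)=\mu(Q_{x,p})$. By the monotonicity and convexity of $\mu(\cdot)$, the function $H(x,p)-\lambda_0|p|^2$ is convex in $p$, and
\[
\lambda_0|p|^2-C|p|\le H-\mu\le\Lambda_0|p|^2+C|p|,\qquad|H(x,p)-H(x',p)|\le C|x-x'|^\theta(1+|p|^2).
\]
Consequently $L$ is continuous and convex in $v$, $\min_vL(x,v)=-\mu$, and
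\begin{equation}\label{Lbounds}
C^{-1}|v|^2-C\le L\le C(1+|v|^2),\qquad|L(x,v)-L(x',v)|\le C|x-x'|^\theta(1+|v|^2).
\end{equation}

We first construct subsolutions that follow a prescribed path.

\begin{proposition}\label{prop:bump}
Let $\eps,v_0>0$ and let $F\subset\Omega_1$ be compact. There are constants $N,T_0,C$ and functions $U_{x'}(x,y,t)$, $x'\in F$, with
\[
0\le U_{x'}\le C\bd,\qquad U_{x'}(x',y,t)\ge C^{-1}\bd,\qquad U_{x'}=0\ \text{ if }\ |x-x'|\ge N/\rho(t),
\]
and with the following property. The function $h(t)U_{\Gamma(t)}$ is a subsolution on every interval in $[T_0,\infty)$ on which $\Gamma,h$ are $C^1$ and
\[
\Gamma\in F,\qquad\rho|\Gamma'|\le v_0,\qquad0<h\le1,\qquad h'/h\le-L(\Gamma,\rho\Gamma')-3\eps .
\]
\end{proposition}

\begin{proof}
Let $H_0(x,p)=\max_{|v|\le v_0}(p\cdot v-L(x,v))$. Then $H_0\le H$ and $H_0\le v_0|p|+\mu$. We look for $c>0$ and a function $\Psi(x,p;y,t)\asymp\bd$ such that, for large $t$,
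\begin{equation}\label{Psi}
\big(\cL_t-Q_{x,p}+H_0(x,p)\big)\Psi\le(\eps-c|p|^2)\Psi,\qquad x\in F,\ p\in\R^{n_1}.
\end{equation}
For $|p|$ larger than some $p_1$, a fixed $\psi^-$ with $\cL_t\psi^-\le0$ will do, with $c=\lambda_0/2$. Near each $(x',p')$ with $|p'|\le p_1$, we use Lemma \ref{lem:psi}(i) for $Q_{x',p'}$ and $\eps/4$, with a small $c$. Since \eqref{Psi} is linear in $\Psi$, a finite smooth partition of unity in $(x,p)$ glues these functions together. The derivatives of the resulting $\Psi$ in $(x,p)$ are $O(\bd)$, and they vanish for large $|p|$. After multiplying $\Psi$ by a small constant, Lemma \ref{lem:psi}(ii) gives $f(y,t,s\Psi)\ge(M-\eps)s\Psi$ for $0\le s\le1$ and large $t$.

Put $X=\rho(t)(x-x')$ and
\[
\zeta(X)=\big(1-|X/N|^2\big)_+^N,\qquad P(X)=-\nabla\log\zeta=\frac{2X/N}{1-|X/N|^2},\qquad U_{x'}=\zeta(X)\Psi(x',P(X);y,t).
\]
We have $|\nabla P|\le C(1+|P|^2)/N$. Where $P$ is bounded, $\nabla^2P=O(N^{-2})$.

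Now let $x'=\Gamma(t)$ and $v=\rho\Gamma'$. For fixed $N$ and $|X|<N$, as $t\to\infty$,
\[
\partial_tX=-v+o(1),\qquad\rho^2a_i=\tilde a_i(\Gamma,y,t)+o(1),\qquad\rho b_i=\tilde b_i(\Gamma,y,t)+o(1).
\]
Since $\nabla\zeta=-P\zeta$ and $\nabla^2\zeta=(P\otimes P-\nabla P)\zeta$, it follows that
\[
\frac{(\partial_t+A-M)(hU_\Gamma)}{h\zeta}\le\Big(\cL_t-Q_{\Gamma,P}+P\cdot v+\frac{h'}h+\Big(\frac CN+o(1)\Big)(1+|P|^2)\Big)\Psi .
\]
Here $\cL_t$ acts with $\Gamma$ and $P$ frozen, and $C$ does not depend on $N$. We have $P\cdot v+h'/h\le H_0(\Gamma,P)-3\eps$. By \eqref{Psi}, the right side is at most $-\eps\Psi$ if first $N$ and then $T_0$ are chosen large. We also take $T_0$ so large that the supports in $x$ stay in a compact subset of $\Omega_1$.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $x_0\in\Omega_1$ and $\bar\lambda(x_0)<0$. Then there are $c,s_1>0$ and a piecewise linear path $\gamma:[-s_1,0]\to\Omega_1$ with $\gamma(-s_1)=\gamma(0)=x_0$ such that
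\begin{equation}\label{loop}
J(s):=\int_{-s}^0e^{\kappa\tau}L(\gamma,\dot\gamma)\,d\tau\le-cs,\qquad0\le s\le s_1 .
\end{equation}
\end{lemma}

\begin{proof}
Take a path for which the supremum in \eqref{lam} is negative. On $[-s_1,-s_1+1]$, replace it by a path in $\overline\Omega_1$ from $x_0$ to $\gamma(-s_1+1)$, with speed bounded independently of $s_1$. The new piece contributes at most $Ce^{-\kappa s_1}$, which is $o\big(\int_{-s_1+1}^0e^{\kappa\tau}d\tau\big)$ as $s_1\to\infty$. For large $s_1$ we thus obtain a loop in $\overline\Omega_1$ satisfying \eqref{loop}.

By \eqref{Lbounds} and \eqref{loop}, $\int_{-s}^0|\dot\gamma|^2\le Cs$. Hence $v_s=(x_0-\gamma(-s))/s$ is bounded. Jensen's inequality gives
\[
sL(x_0,v_s)\le\int_{-s}^0L(x_0,\dot\gamma)=J(s)+o(s)\qquad(s\to0).
\]
So for small $s_0$ we may replace $\gamma$ on $[-s_0,0]$ by its chord, and \eqref{loop} remains true with $c/2$.

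On $[-s_1,-s_0]$, compose $\gamma$ with $x\mapsto x+\eps\mathbf n(x)$, where the smooth field $\mathbf n$ points strictly inward on $\partial\Omega_1$ and vanishes at $x_0$ and $\gamma(-s_0)$. Then interpolate linearly on a fine mesh. The new path lies in $\Omega_1$ and is arbitrarily close to the old one in $H^1$. Thus $J$ changes by less than $cs_0/4$ for $s\ge s_0$, and \eqref{loop} holds with $c/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) Let $\bar\lambda(x_0)>0$. For small $\delta>0$, define on $O_\delta=\{x:\dist(x,\Omega_1)<\delta\}$
\[
W_\delta(x)=\inf_\gamma\ \sup_{s\ge0}\int_{-s}^0e^{(\kappa+\delta)\tau}\big(L(\gamma,\dot\gamma)-\delta\big)\,d\tau\in[0,C/\delta],
\]
where $\gamma$ stays in $O_\delta$ and $\gamma(0)=x$. Suppose that $W_\delta(x_0)=0$ along a sequence $\delta\to0$. By \eqref{Lbounds}, almost minimizing paths are bounded in $H^1(-s,0)$ for each $s$. A weak limit lies in $\overline\Omega_1$. By the lower semicontinuity of the action, it satisfies $\int_{-s}^0e^{\kappa\tau}L\le0$ for all $s$. This contradicts $\bar\lambda(x_0)>0$. We may thus fix $\delta$ such that $W=W_\delta$ is positive at $x_0$.

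Appending a short segment of velocity $v$ to paths that end at $x-sv$ gives
\[
W(x)\le\max\Big\{C(1+|v|^2)s,\ \int_{-s}^0e^{(\kappa+\delta)\tau}\big(L(x+\tau v,v)-\delta\big)d\tau+e^{-(\kappa+\delta)s}W(x-sv)\Big\}.
\]
With $|v|=1$, this shows that $W$ is locally Lipschitz. Letting $s\to0$ and optimizing in $v$, we get $\kappa W+H(x,\nabla W)\le-\delta$ almost everywhere in $\{W>0\}$. Let $V$ be a sufficiently fine mollification of $W-W(x_0)/2$. Then $V(x_0)>0$, and by the convexity of $H$,
\[
\kappa V+H(x,\nabla V)\le-\delta/2\qquad\text{on }\overline\Omega_1\cap\{V\ge0\}.
\]

Apply Lemma \ref{lem:psi}(i) to $Q_{x,\nabla V(x)}$ at the points of this compact set, and use a finite partition of unity in $x$. This gives $\Psi(x,y,t)\asymp\one$, smooth in $x$ and periodic in $t$, with $(\cL_t-Q_{x,\nabla V}-\kappa V)\Psi\ge\frac\delta4\Psi$ for large $t$. Hence, for $t\ge T$ with $T$ large,
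\[
e^{\rho V}\big(\partial_t+A-f_u(y,t,0)\big)\big(e^{-\rho V}\Psi\big)=(\cL_t-Q_{x,\nabla V}-\kappa V)\Psi+o(1)\ge0 .
\]
A large multiple of $e^{-\rho V}\Psi$ exceeds $\bar u$ where $V=0$ and at time $T$. By comparison, $u\le Ce^{-\rho V}\one$ where $V>0$. So $u\to0$ uniformly for $x$ near $x_0$, and (a) follows by compactness.

\medskip
(b) Let $x_0\in\Omega_1$ with $\bar\lambda(x_0)<0$, and take $\gamma,s_1$ from Lemma \ref{lem:loop}. Since $\rho=O(t)$, we have $\int^\infty1/\rho=\infty$. For large $t_2$, let $\tau(t)=-\int_t^{t_2}1/\rho$ and define $t_1$ by $\tau(t_1)=-s_1$. Since $d\log\rho/d\tau=\rho'\to\kappa$,
\begin{equation}\label{clock}
dt=\rho(t_2)\big(e^{\kappa\tau}+o(1)\big)\,d\tau\qquad\text{on }[t_1,t_2],\ \text{ as }t_2\to\infty .
\end{equation}
For $x_1$ in a small ball $B$ around $x_0$, put
\[
\Gamma(t)=\gamma(\tau(t))+x_1-x_0,\qquad h(t)=\exp\int_t^{t_2}\big(L(\Gamma,\rho\Gamma')+3\eps\big).
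\]
The velocity $\rho\Gamma'=\dot\gamma$ is bounded. By \eqref{loop} and \eqref{clock}, we can choose $\eps$ and $B$ small and $T$ large so that $h\le1$ on $[t_1,t_2]$ whenever $t_1\ge T$. Moreover $h(t_2)=1$ and $\Gamma(t_1)=\Gamma(t_2)=x_1$. Increase $T$ so that Proposition \ref{prop:bump} applies. Then, for $0<\delta\le1$, the inequality $u\ge\delta U_{x_1}$ at time $t_1$ implies the same inequality at time $t_2$.

Define $T'$ by $\int_T^{T'}1/\rho=s_1$. By \eqref{hopf}, there is $\delta>0$ such that $u\ge\delta U_{x_1}$ for all $t\in[T,T']$ and $x_1\in B$. By iteration this holds for all $t\ge T$. Evaluating at $x=x_1$ and applying Lemma \ref{lem:up}, we see that $u$ invades $B$.

\medskip
(c) Let $\kappa>0$, and suppose that $\bar\lambda=0$ near a point $x\in\Omega_1$. Choose $v$ with $L(x,v)=-\mu$, and a short segment $x+\tau v$, $-s_0\le\tau\le0$, along which $L\le-\mu/2$. Precede it by a path for which the supremum in \eqref{lam} is at most $\eps$. For $s\ge s_0$, the numerator in \eqref{lam} is then at most $\eps/\kappa-\frac\mu2\int_{-s_0}^0e^{\kappa\tau}d\tau$, and the denominator is at most $1/\kappa$. For small $\eps$ this gives $\bar\lambda(x)<0$, a contradiction.

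If $\kappa=0$ and $L=L(v)$, the constant path gives $\bar\lambda\le L(0)=-\min H$. The reverse inequality follows from Jensen's inequality as $s\to\infty$, because $\Omega_1$ is bounded.
\end{proof}

\section{Critically degenerate regime}\label{sec:crit}

We now assume, in addition:
\begin{enumerate}[label=(H\arabic*),leftmargin=*,start=6]
\item $\Omega_1$ is convex, $\kappa=0$, $\tilde a_i,\tilde b_i$ do not depend on $x$, and $\min H=0$. The functions $\rho^2a_i-\tilde a_i$, $\rho b_i-\tilde b_i$ and the coefficients of $A^{(2)}-\tilde A^{(2)}$ are uniformly $o(\rho^{-2})$. For a scalar function $\epsilon_0(t)=O(|\rho'|/\rho)$ and all $z\in\mathbb M$,
\[
\big|f(y,t,z)-(M-\epsilon_0(t))z\big|\le o(\rho^{-2})|z|+C|z|^{1+\theta}.
\]
\end{enumerate}
The term $\epsilon_0$ allows for dilution by the growth of the habitat. Since the principal eigenvalue is algebraically simple, the implicit function theorem shows that $H(p)$ and a suitably normalized eigenfunction $\phi_p$ of $\cL-Q_p$ are smooth in $p$. The derivatives of $\phi_p$ in $p$ are $C^{2,1}$ and are $O(\bd)$. Since $H-\lambda_0|p|^2$ is convex, $p_0$ is unique and $\cD\ge\lambda_0I$.

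Let $\xi_0<\sigma<\sigma'$ and $\nu=(\sigma'-\xi_0)/(\sigma-\xi_0)$. Then $\sigma'-\xi\ge\nu(\sigma-\xi)$ on $\Omega_1$. Also, the contraction with ratio $1/\nu$ about a minimum point of $\xi$ on $\overline\Omega_1$ maps $\Omega_1^{\sigma'}$ into $\Omega_1^\sigma$. Hence
\[
\nu^{-3}K(\sigma)\le K(\sigma')\le\nu^{-1}K(\sigma).
\]
So $K$ is a decreasing homeomorphism from $(\xi_0,\infty)$ onto $(0,\infty)$. For $k\ge0$, the principal Dirichlet eigenvalue on $\Omega_1^\sigma$ of
\[
\mathcal K_k=-\tr(\cD\nabla^2)-k(\sigma-\xi)
\]
has the sign of $K(\sigma)-k$.

The following lemma is a Bloch wave expansion of the kind used in periodic homogenization. Let $\phi=\phi_{p_0}$, and let $\Phi\asymp\bd$ solve $(\cL-Q_{p_0}+1)\Phi=\one$.

\begin{lemma}\label{lem:bloch}
Let $G\subset\Omega_1$ be open, $\varphi\in C^\infty(\overline G)$, $\eps>0$ and $\sigma\in\R$. There are functions $\Theta^\pm=\varphi\phi+O(\rho^{-1})\bd$ such that $U^\pm=e^{-\rho(\sigma-\xi)}\Theta^\pm$ satisfy, uniformly on $G\times\Omega_2$ as $t\to\infty$,
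\begin{equation}\label{bloch}
e^{\rho(\sigma-\xi)}(\partial_t+A-M)U^\pm=-\rho'(\sigma-\xi)\Theta^\pm+\rho^{-2}\big(-\tr(\cD\nabla^2\varphi)\phi\pm\eps(\one-\Phi)+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi(\eta)$ be the Taylor polynomial of degree two of $\eta\mapsto\phi_{p_0+\eta}$. Expand the identity $(\cL-Q_p)\phi_p=-H(p)\phi_p$ at $p_0$, where $H$ and $\nabla H$ vanish. This gives the polynomial identity
\[
(\cL-Q_{p_0+\eta})\Pi(\eta)=-(\eta\cdot\cD\eta)\phi+\text{terms of degrees three and four in }\eta .
\]
Its coefficients do not depend on $x$, so we may substitute $\eta=-\rho^{-1}\nabla_x$. Define
\[
\Theta^\pm=\Pi(-\rho^{-1}\nabla_x)\varphi\pm\eps\rho^{-2}\Phi .
\]
Conjugation by $e^{-\rho(\sigma-\xi)}$ turns $\partial_t$ into $\partial_t-\rho'(\sigma-\xi)$. It turns $A^{(1)}$ into $-Q_{p_0-\rho^{-1}\nabla_x}$, up to an operator with coefficients $o(\rho^{-2})$. The remaining errors come from $A^{(2)}-\tilde A^{(2)}$, from terms of order $\rho^{-3}$ or smaller, and from the time derivatives of $\rho^{-1}$ and $\rho^{-2}$. All of them are $o(\rho^{-2})$, the last because $\rho'\to0$.
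\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
{\it Step 1. Extinction upstream.} Let $\xi_0<\sigma<\sigma_*$, so that $k_0<K(\sigma)$. The principal eigenvalue of $\mathcal K_{k_0}$ is still positive on a slight dilation of the convex set $\Omega_1^\sigma$ about an interior point. The corresponding eigenfunction $\varphi$ is smooth on the closure of $\Omega_1^\sigma$, and both $\varphi$ and $\mathcal K_{k_0}\varphi$ are positive there.

Since $k_0<\infty$, (H6) gives $f_u(y,t,0)=M+o(\rho^{-2})$. For $U^+$, the right side of \eqref{bloch} equals
\[
\rho^{-2}\big((\mathcal K_{k_0}\varphi)\phi+\eps(\one-\Phi)+o(1)\big).
\]
This is at least $\frac\eps2\rho^{-2}\one$ for small $\eps$ and large $t$. Thus $U^+$ is a supersolution for large $t$. Because $u\le C\bd$ and $\Theta^+\asymp\bd$, comparison on $\Omega_1^\sigma\times\Omega_2$ gives $u\le Ce^{-\rho(\sigma-\xi)}\bd$. As $\sigma<\sigma_*$ is arbitrary, the first assertion follows.

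\medskip\noindent{\it Step 2. An exponential lower bound.} Let $\sigma>\sigma_*$ and let $F\subset\Omega_1^\sigma$ be compact. We claim that, for some $c>0$,
\begin{equation}\label{explower}
u\ge c\,e^{-\rho(\sigma-\xi)}\bd\qquad\text{for }x\in F\text{ and large }t.
\end{equation}
Fix $k\in(K(\sigma),k_0)$. Choose a smooth domain $G$ with $F\subset G\Subset\Omega_1^\sigma$ on which $\mathcal K_k$ has a negative principal eigenvalue $-\nu$, with eigenfunction $\varphi_1>0$. Let $\varphi_2$ solve $-\tr(\cD\nabla^2\varphi_2)=1$ in $G$ and vanish on $\partial G$. For small $\eta>0$, the function $\varphi=\varphi_1-\eta\varphi_2-\eta^2$ is positive on $F$ and negative on $\partial G$. By the Hopf lemma,
\[
\mathcal K_k\varphi=-\nu\varphi_1-\eta+\eta k(\sigma-\xi)\varphi_2+O(\eta^2)\le-\eta/2\qquad\text{on }\overline G.
\]

Since $\sigma-\xi$ is bounded away from zero on $G$, we have $\rho'(\sigma-\xi)-\epsilon_0\ge k\rho^{-2}(\sigma-\xi)$ for large $t$. Take $\eps$ small. Wherever $U_i^->0$, \eqref{bloch} then gives
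\[
e^{\rho(\sigma-\xi)}\big((\partial_t+A-M+\epsilon_0)U^-\big)_i\le\rho^{-2}\big((\mathcal K_k\varphi)\phi_i-\eps(1-\Phi_i)+o(1)\big)\le-\tfrac\eps2\rho^{-2}.
\]
On $G$, the function $U^-$ is exponentially small in $\rho$. At the same points, (H6) and the cooperativity of $M$ give, uniformly for $0<\delta\le1$,
\[
\delta^{-1}f_i\big(y,t,\delta(U^-)_+\big)\ge\big((M-\epsilon_0)U^-\big)_i-o(\rho^{-2})\,e^{-\rho(\sigma-\xi)} .
\]
So there is $T$ such that $\delta U^-$ is a subsolution for $t\ge T$ and is nonpositive for $x\in\partial G$. Choosing $\delta$ by \eqref{hopf} at time $T$, we obtain $u\ge\delta U^-$, and hence \eqref{explower}.

\medskip\noindent{\it Step 3. Invasion downstream.} Let $x_0\in\Omega_1$ with $\xi(x_0)>\sigma_*$, and take $v$ with $L(v)=-\mu$. Choose $s>0$ so small that $x'=x_0-sv$ lies in $\Omega_1$ and $\xi(x')>\sigma_*$. By \eqref{explower} with $\sigma=\xi(x')+\mu s/8$, we have $u\ge c\,e^{-\mu s\rho/4}\bd$ near $x'$ for large $t$.

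For $x_1$ near $x_0$ and large $t_2$, define $t_1$ by $\int_{t_1}^{t_2}1/\rho=s$. Apply Proposition \ref{prop:bump} with $\eps=\mu/6$ and
\[
\Gamma(t)=x_1-v\int_t^{t_2}\frac1\rho,\qquad h(t)=e^{-\mu(t_2-t)/2}.
\]
Since $\rho'\to0$, we have $t_2-t_1=(s+o(1))\rho(t_1)$. Hence $hU_\Gamma\le u$ at time $t_1$. By comparison, $u(x_1,y,t_2)\ge C^{-1}\bd$. Lemma \ref{lem:up} completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

Consider the model of \cite[Section 5]{YZ} for a population carried by a constant current in a rectangle whose sides are stretched by the factors $\rho_1(t)$ and $\rho_2(t)$. On the reference domain $(0,l)\times\Omega_2$, with Dirichlet boundary conditions, it reads
\begin{equation}\label{strip}
u_t=\frac{d_1}{\rho_1^2}u_{xx}-\frac r{\rho_1}u_x+\frac{d_2}{\rho_2^2}u_{yy}-\frac{r_2}{\rho_2}u_y-\Big(\frac{\rho_1'}{\rho_1}+\frac{\rho_2'}{\rho_2}\Big)u+f(u),
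\end{equation}
where $d_1,d_2>0$, $\rho_1=(1+t)^q$ and $\rho_2=1+e^{-t}\sin t$. By reflection we may take $r\ge0$. We assume that the whole reaction term satisfies (H3) and (H4), and that $\mu>0$. Here $c_*=2\sqrt{d_1\mu}$. When $r=c_*$ and $q<1$, we also assume that $f\in C^{1+\theta}$.

The cases with $0<q<1$ and $r\ne c_*$ were treated in \cite[Theorem 5.2]{YZ}. We can now cover all $q>0$ and $r\ge0$. Let $j\approx2.903$ be the first positive zero of the Bessel function $J_{1/3}$. For $r>c_*$, put $v_*=\sqrt{r^2-c_*^2}$.

\begin{theorem}\label{thm:app}
Define
\[
x_*=\begin{cases}
0&\text{if } r<c_*,\ \text{ or } r=c_*,\ q>\frac13,\ \text{ or } q>1,\\[1mm]
3(j/2)^{2/3}d_1^{1/2}\mu^{-1/6}&\text{if } r=c_*,\ q=\frac13,\\[1mm]
r\log\dfrac r{r-v_*}-v_*&\text{if } r>c_*,\ q=1,\\[2mm]
\infty&\text{if } r=c_*,\ q<\frac13,\ \text{ or } r>c_*,\ q<1.
\end{cases}
\]
Then every solution of \eqref{strip} invades $(0,l)\cap(x_*,\infty)$, and tends to zero uniformly for $x$ in compact subsets of $[0,l]\cap[0,x_*)$.
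\end{theorem}

\begin{proof}
We take $\alpha=\rho_1^{-2}$, $\beta=r/\rho_1$ and $\lambda_0=\Lambda_0=d_1$. If $r<c_*$, then \eqref{means} holds. If $q>1$, then $\beta$ is integrable. If $q=1$ and $r=c_*$, the substitution $1+t=e^\tau(1+s)$ gives
\[
R(c)=\sup_{\tau>0}\big(c_*\tau-2c\sinh(\tau/2)\big),
\]
which tends to zero as $c\uparrow c_*$. In these three cases Theorem \ref{thm1}(a) applies.

In the remaining cases (H5) holds and $H(p)=d_1p^2+rp+\mu$. If $q<1$ and $r>c_*$, then $\bar\lambda\equiv r^2/(4d_1)-\mu>0$, and Theorem \ref{thm3}(a) applies.

If $q<1$ and $r=c_*$, then (H6) holds with $p_0=-\sqrt{\mu/d_1}$ and $\cD=d_1$. The limit $k_0$ is $0$, $\frac13$ or $\infty$ according as $q<\frac13$, $q=\frac13$ or $q>\frac13$. For $0<s\le l$, the number $K=K(|p_0|s)$ is the first Dirichlet eigenvalue of $-d_1\varphi''=K|p_0|(s-x)\varphi$ on $(0,s)$. The solution that vanishes at $x=s$ is
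\[
\sqrt{s-x}\;J_{1/3}\Big(\tfrac23\sqrt{K|p_0|/d_1}\,(s-x)^{3/2}\Big).
\]
Hence $K=9j^2d_1/(4|p_0|s^3)$. This expression equals $\frac13$ at $s=3(j/2)^{2/3}d_1^{1/2}\mu^{-1/6}$, and Theorem \ref{thm4} gives the result.

Finally, let $q=1$ and $r>c_*$, so that $\kappa=1$. For $0\le x\le x_*$, define $v(x)\in[0,v_*]$ and $W(x)$ by
\[
x=r\log\frac r{r-v}-v,\qquad W=\frac{v_*^2-v^2}{4d_1}.
\]
Then $W'=(v-r)/(2d_1)$ and $W+H(W')=0$. Along any path in $[0,x_*]$ we therefore have
\[
e^\tau L(\dot\gamma)\ge\frac d{d\tau}\big(e^\tau W(\gamma)\big),
\]
with equality when $\dot\gamma=v(\gamma)$.

For $x<x_*$, integrate this backward until the path first reaches $x_*$, or down to $-\infty$ if it never does. This gives $\bar\lambda(x)\ge W(x)>0$. For $x>x_*$, go backward from $x$ with $\dot\gamma=r$ until $x_*$ is reached; on this piece $L=-\mu$. Continue with $\dot\gamma=v(\gamma)$, resting at $0$ after arriving there. Since $W(x_*)=0$, the second piece contributes $-e^{-s}W(\gamma(-s))\le0$ to the numerator of \eqref{lam}. Hence $\bar\lambda(x)<0$, and Theorem \ref{thm3} finishes the proof.
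\end{proof}

\begin{remark}
Theorem \ref{thm4} also settles the value $|r|=\sqrt{64-\pi^2}/4$, which is left open in \cite[Example 3.1]{YZ}. There $\rho=\sqrt{1+t}$ and $k_0=\infty$, so the whole habitat is invaded.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{A} J. Allwright, Exact solutions and critical behaviour for a linear growth-diffusion equation on a time-dependent domain, arXiv:2103.11034.
\bibitem{BH} X. Bai and X. He, Asymptotic behavior of the principal eigenvalue for cooperative periodic-parabolic systems and applications, J. Differential Equations 269 (2020).
\bibitem{BES} G. Barles, L. C. Evans and P. E. Souganidis, Wavefront propagation for reaction-diffusion systems of PDE, Duke Math. J. 61 (1990).
\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg, Critical branching Brownian motion with absorption: survival probability, arXiv:1212.3821.
\bibitem{BK} A. Bovier and I. Kurkova, Derrida's generalized random energy models 2: models with continuous hierarchies, Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004).
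\bibitem{ES} L. C. Evans and P. E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, Indiana Univ. Math. J. 38 (1989).
\bibitem{FZ} M. Fang and O. Zeitouni, Branching random walks in time inhomogeneous environments, arXiv:1112.1113.
\bibitem{F} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, Ann. Probab. 13 (1985).
\bibitem{FL} M. Freidlin and T.-Y. Lee, Wave front propagation and large deviations for diffusion-transmutation process, Probab. Theory Related Fields 106 (1996).
\bibitem{H} P. Hess, \emph{Periodic-Parabolic Boundary Value Problems and Positivity}, Longman, 1991.
\bibitem{K} H. Kesten, Branching Brownian motion with absorption, Stochastic Process. Appl. 7 (1978).
\bibitem{LZZ} K.-Y. Lam, X.-Q. Zhao and M. Zhu, Global dynamics of reaction-diffusion systems with a time-varying domain, SIAM J. Appl. Math. 84 (2024).
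\bibitem{LYZ} X. Lin, H. Ye and X.-Q. Zhao, Global dynamics of nonlocal diffusion systems on time-varying domains, arXiv:2502.05860.
\bibitem{M} B. Mallein, Maximal displacement of a branching random walk in time-inhomogeneous environment, arXiv:1307.4496.
\bibitem{YZ} H. Ye and X.-Q. Zhao, Global dynamics of nonautonomous parabolic systems with spatiotemporal heterogeneity and anisotropy, arXiv:2611.39798.
\bibitem{Z} X.-Q. Zhao, Global dynamics of impulsive reaction-diffusion systems with asymptotically unbounded domain, arXiv:2611.33463.
\end{thebibliography}

\end{document}
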